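\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kO}{\mathcal{O}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Annealed limit theorems via a circle theorem]{Annealed limit theorems for the Ising model on random regular graphs via a circle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{C}, Can found the limits of the annealed pressure, magnetization and susceptibility of the Ising model on random regular graphs, and proved a law of large numbers and a central limit theorem for the total spin. We give a short, self-contained proof of these results. Its main step shows that the Lee--Yang circle theorem survives averaging over the configuration model. The limit theorems then follow without Laplace's method and without solving a critical point equation.
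\end{abstract}

\maketitle

\section{Introduction}

An Ising model on a random graph can be defined in two ways. In the \emph{quenched} model the graph is sampled first and then frozen, see \cite{DM}. In the \emph{annealed} model the Boltzmann weights are averaged over the graph before they are normalized. Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} proved annealed limit theorems for several random graphs, among them the $2$-regular one, and Can \cite{C} extended these to every degree. The purpose of this paper is to simplify the proof of Can's theorems.

Fix $d\geq 2$, and let $G_n$ be the random $d$-regular multigraph on $\{1,\dots,n\}$ given by the configuration model (Section 2.1). For $\beta\geq0$, $B\in\R$ and $\sigma\in\{-1,1\}^n$, put
\[
S_n=\sum_{i=1}^n\sigma_i,\qquad H(\sigma)=-\beta\sum_{ij\in E(G_n)}\sigma_i\sigma_j-BS_n,
\]
where loops and multiple edges are included in the sum. With $\E$ denoting the average over $G_n$, the partition function and the annealed measure are
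\[
Z_n(\beta,B)=\sum_\sigma e^{-H(\sigma)},\qquad \mu_n(\sigma)=\frac{\E\, e^{-H(\sigma)}}{\E Z_n(\beta,B)}.
\]

\subsection{Main results}
The annealed pressure, magnetization and susceptibility are
\[
\psi_n=\frac1n\log\E Z_n,\qquad
M_n=\frac{\E_{\mu_n}S_n}{n}=\frac{\partial\psi_n}{\partial B},\qquad
\chi_n=\frac{\Var_{\mu_n}S_n}{n}=\frac{\partial^2\psi_n}{\partial B^2}.
\]
Writing $\kM$ for the limit of $M_n$, set $\beta_c=\inf\{\beta>0:\kM(\beta,0^+)>0\}$ and
\[
\kU=\{(\beta,B):\beta\geq0,\ B\neq0\}\cup\{(\beta,0):0<\beta<\beta_c\}.
\]
The next four statements are due to Can \cite{C}. The first is the main theorem.

\begin{theo}[Thermodynamic limits]\label{main}
Let $d\geq2$, and define
\[
f(s)=\frac{e^{-2\beta}(1-2s)+\sqrt{1+(e^{-4\beta}-1)(1-2s)^2}}{2(1-s)},\qquad
F(t)=\int_0^{\min\{t,1-t\}}\log f(s)\,ds.
\]
\begin{itemize}
\item[(i)] For every $\beta\geq0$ and $B\in\R$, the sequence $\psi_n(\beta,B)$ tends to
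\[
\psi(\beta,B)=\frac{\beta d}{2}-B+\max_{0\leq t\leq1}\big[-t\log t-(1-t)\log(1-t)+2Bt+dF(t)\big].
\]
\item[(ii)] At each point of $\kU$, the derivative $\kM=\partial\psi/\partial B$ exists and $M_n\to\kM$. Furthermore $\beta_c=\atanh(1/(d-1))$, which is $\frac12\log\frac d{d-2}$ for $d\geq3$ and $\infty$ for $d=2$.
\item[(iii)] At each point of $\kU$, the derivative $\chi=\partial^2\psi/\partial B^2$ exists and $\chi_n\to\chi$.
\end{itemize}
\end{theo}

\begin{theo}[Annealed LLN]\label{lln}
Given $(\beta,B)\in\kU$ and $\varepsilon>0$, there is $L>0$ such that $\mu_n(|S_n/n-\kM(\beta,B)|>\varepsilon)\leq e^{-nL}$ for all large $n$.
\end{theo}

\begin{theo}[Annealed CLT]\label{clt}
If $(\beta,B)\in\kU$, the law of $(S_n-\E_{\mu_n}S_n)/\sqrt n$ under $\mu_n$ converges weakly to the centered normal law with variance $\chi(\beta,B)$.
\end{theo}

\begin{prop}\label{low}
If $\beta>\beta_c$ and $B=0$, there is $\nu>0$ such that both probabilities $\mu_n(|S_n/n\pm\nu|\leq n^{-1/6})$ tend to $1/2$.
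\end{prop}

Our new ingredient is the following exact statement, valid for every $n$.

\begin{prop}[Annealed circle theorem]\label{circle}
Let $\beta\geq0$, and consider the configuration model with any positive degrees $D_1,\dots,D_n$ of even sum. Then $\E Z_n(\beta,B)\neq0$ for all complex $B$ with $\re B\neq0$.
\end{prop}

\subsection{Discussion}\mbox{}

\smallskip\noindent
(i) \emph{On the strategy.} We start from one identity for random matchings, \eqref{gf} below. Read coefficient by coefficient, it yields the pressure. Read as an identity between differential operators, it yields Proposition \ref{circle}. That proposition makes $\psi_n$ a concave function of $\sinh^2B$, with derivatives bounded uniformly in $n$ away from $B=0$. So for $B\neq0$ the relation $\psi_n\to\psi$ may simply be differentiated. At $B=0$, counting paths bounds the susceptibility from above, and one test point in the formula for $\psi$ gives the matching lower bound. All $d\geq2$ are treated together.

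\smallskip\noindent
(ii) \emph{On earlier proofs.} The proof in \cite{C} has three long steps. It estimates the ratios of consecutive matching weights to precision $1/n$, shows that the maximizer in Theorem \ref{main}\,(i) is unique and nondegenerate, and evaluates three sums by a discrete Laplace method. Can and R\"ollin \cite{CR} obtain the central limit theorem, with a rate, from a general result on mean-field models, which takes the description of the maximizers as an input.

Another route writes $\E Z_n$ as a Gaussian integral, as in Bachas, de Calan and Petropoulos \cite{BCP}, or as an integral over a circle \cite{W}. In this spirit Borinsky, Ren and Wiesmann \cite{BRW} recently gave a concise derivation of the limiting pressure and its critical behavior for $d\geq3$. They apply a Laplace-type enumeration theorem, after proving that the maximizer is unique and nondegenerate. Their main results concern $\psi$ and its derivatives, rather than the convergence of $\chi_n$ or the central limit theorem.

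Our proof of Theorems \ref{main}--\ref{clt} needs no sharp asymptotics and no uniqueness or nondegeneracy lemma. It uses $\E Z_n$ only up to a polynomial factor, and the only computation with the function being maximized is its second order expansion at $t=1/2$.

\smallskip\noindent
(iii) \emph{On the circle theorem.} Lee and Yang \cite{LY} proved their theorem for a fixed graph, and sums of polynomials with zeros on the unit circle need not have their zeros there. For closely related sums over graphs, the property was observed numerically in \cite{AAD} and supported by a saddle point argument in \cite{AD}, where the lack of a circle theorem is pointed out. Wiesmann \cite{W} describes the curves along which zeros of such sums accumulate as $n\to\infty$. We have not found Proposition \ref{circle} in the literature.

\smallskip\noindent
(iv) \emph{On borrowed ideas.} The reduction to matchings, the recursion \eqref{rec} and the statement of Lemma \ref{key} come from \cite{C}; our proof of that lemma is different. Formula \eqref{wick} is an operator form of the Gaussian integral in \cite{BCP}. Lemma \ref{lag} is a case of Laguerre's theorem on polar derivatives \cite[\S13]{M}, and the use of differential operators to prove Lee--Yang theorems is familiar from Lieb and Sokal \cite{LS}. Lemma \ref{fisher} is Fisher's self-avoiding walk bound \cite{F}. Deducing inequalities and normal fluctuations from the location of zeros is classical, see \cite{N,IS,LPRS}, and we pass from the pressure to the limit theorems as in \cite{GGHP,C}. All the lemmas are proved below.

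\smallskip\noindent
(v) \emph{On the organization.} Section 2 contains the finite volume results, including Proposition \ref{circle}. Sections 3, 4 and 5 prove the three parts of Theorem \ref{main}, along with Theorems \ref{lln} and \ref{clt}. Section 6 proves Proposition \ref{low}. We assume that $dn$ is even, as it must be for a regular graph; the Appendix covers the convention of \cite{C} for odd $dn$. We do not revisit the supplementary results of \cite{C} on the quenched pressure and on random degrees.

\section{Preliminaries}

From now on $\beta$ is fixed and usually omitted from the notation. Constants in $\kO(\cdot)$ may depend on $\beta$ and $d$. We write
\[
c=e^{-2\beta}\in(0,1],\qquad \tau=\tanh\beta,\qquad
\kappa=1-\frac{d(1-c)}2=\frac{1-(d-1)\tau}{1+\tau}.
\]
Flipping all spins shows that $Z_n$ is an even function of $B$. In particular $M_n(0)=0$.

\subsection{Configuration model}
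Give vertex $i$ a set of $D_i\geq1$ half-edges, where $m=\sum_iD_i$ is even. A uniform perfect matching of the $m$ half-edges defines the edges of a random multigraph. The graph $G_n$ is the case $D_i\equiv d$.

For a set $A$ of half-edges, let $X(A)$ be the number of matched pairs with exactly one element in $A$. By symmetry, $g(k,m)=\E\,c^{X(A)}$ depends on $A$ only through $k=|A|$. Taking for $A$ the half-edges at the vertices of spin $+1$, we get
\begin{equation}\label{weight}
\E\,e^{-H(\sigma)}=e^{\beta m/2+BS_n}\,g(k(\sigma),m),\qquad k(\sigma)=\sum_{i:\,\sigma_i=1}D_i.
\end{equation}
For each fixed matching, the sum $\sum_Ac^{X(A)}x^{|A|}y^{m-|A|}$ factorizes over the $m/2$ pairs, each of which contributes $x^2+2cxy+y^2$. Averaging over the matching gives
\begin{equation}\label{gf}
\sum_{k=0}^m\binom mk g(k,m)\,x^ky^{m-k}=(x^2+2cxy+y^2)^{m/2}.
\end{equation}

\subsection{A lemma on random matchings}
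The function $f$ is smooth and positive on $[0,1/2]$, where it solves the quadratic equation
\begin{equation}\label{quad}
(1-t)f(t)^2=c(1-2t)f(t)+t.
\end{equation}
Let $C$ be the Lipschitz constant of $\log f$ on this interval.

\begin{lem}\label{key}
For all even $m\geq2$ and $0\leq k\leq m$, we have $|\log g(k,m)-mF(k/m)|\leq C$.
\end{lem}

\begin{proof}
Write $g_k=g(k,m)$ and $F_k=mF(k/m)$. Both are invariant under $k\mapsto m-k$, so it suffices to prove
\begin{equation}\label{ind}
|\log g_k-F_k|\leq Ck/m\qquad(0\leq k\leq m/2).
\end{equation}
By \eqref{gf}, the polynomial $Q(x)=\sum_k\binom mkg_kx^k$ satisfies $(1+2cx+x^2)Q'=m(c+x)Q$. Comparing the coefficients of $x^k$ and dividing by $\binom mk$, we find
\begin{equation}\label{rec}
(m-k)g_{k+1}=c(m-2k)g_k+kg_{k-1},
\end{equation}
with no last term when $k=0$. For $t=k/m<1/2$ this reads
\[
\frac{g_{k+1}}{f(t)}=\frac{c(1-2t)}{(1-t)f(t)}\cdot g_k+\frac{t}{(1-t)f(t)^2}\cdot f(t)g_{k-1}.
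\]
By \eqref{quad}, the right side is a convex combination of $g_k$ and $f(t)g_{k-1}$.

Now \eqref{ind} holds for $k=0$; suppose it holds up to some $k<m/2$. The increments $F_{k+1}-F_k$ and (if $k\geq1$) $F_k-F_{k-1}$ are averages of $\log f$ over intervals of length $1/m$ with endpoint $t$. Hence they are within $C/m$ of $\log f(t)$. It follows that $\log g_k$ and (if $k\geq1$) $\log(f(t)g_{k-1})$ are within $Ck/m$ of $F_k$. The same is then true of $\log(g_{k+1}/f(t))$, and so $\log g_{k+1}$ is within $C(k+1)/m$ of $F_{k+1}$.
\end{proof}

\subsection{The annealed circle theorem}
Call a homogeneous complex polynomial $P(x,y)$ \emph{stable} if $P(1,y)\neq0$ whenever $|y|\leq1$.

\begin{lem}\label{lag}
If $P$ is stable of degree $r\geq1$ and $|\omega|=1$, then $(\partial_x+\omega\partial_y)P$ is stable.
\end{lem}

\begin{proof}
Stability gives $P=a\prod_{j=1}^r(x-\zeta_jy)$ with $a\neq0$ and all $|\zeta_j|<1$. For fixed $|y|\leq1$,
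\[
\frac{(\partial_x+\omega\partial_y)P}{rP}(1,y)=\frac1r\sum_{j=1}^rT(\zeta_j),\qquad T(\zeta)=\frac{1-\omega\zeta}{1-y\zeta}.
\]
If $y=\omega$, the right side is $1$. Otherwise $T$ is a M\"obius map with no zero or pole in the open unit disc. It therefore maps that disc onto a disc or half-plane not containing $0$. This image is convex, so the average of the $T(\zeta_j)$ is not $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
Since $0<c\leq1$, we can choose $\omega$ with $|\omega|=1$ and $\re\omega=c$. Let
\[
\Delta=\partial_x^2+2c\,\partial_x\partial_y+\partial_y^2=(\partial_x+\omega\partial_y)(\partial_x+\bar\omega\partial_y).
\]
Substituting $\partial_x,\partial_y$ for $x,y$ in \eqref{gf} shows that $\Delta^{m/2}(x^ky^{m-k})=m!\,g(k,m)$. Summing \eqref{weight} over $\sigma$, we obtain
\begin{equation}\label{wick}
\E Z_n(B)=\frac{e^{\beta m/2}}{m!}\,\Delta^{m/2}\prod_{i=1}^n\big(e^Bx^{D_i}+e^{-B}y^{D_i}\big).
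\end{equation}
If $\re B>0$, the product is stable. By $m$ applications of Lemma \ref{lag}, the right side is a stable polynomial of degree $0$, that is, a nonzero constant. The case $\re B<0$ follows by evenness.
\end{proof}

We will use the proposition in the following form. The function $e^{nB}\E Z_n(B)$ is a polynomial of degree $n$ in $e^{2B}$ with positive coefficients. Its roots $z_1,\dots,z_n$ thus lie on the unit circle and differ from $1$. For real $B$,
\[
e^{-2B}|e^{2B}-z_j|^2=4(\sinh^2B+b_j),\qquad b_j=\frac{1-\re z_j}2>0.
\]
Multiplying over $j$ and taking logarithms, we get
\begin{equation}\label{phi}
\psi_n(B)-\psi_n(0)=\Phi_n(\sinh^2B),\qquad \Phi_n(u)=\frac1{2n}\sum_{j=1}^n\log\Big(1+\frac u{b_j}\Big).
\end{equation}
In particular, $\Phi_n$ is concave on $[0,\infty)$, $\chi_n(0)=2\Phi_n'(0)$, and
\begin{equation}\label{der}
|\Phi_n^{(r)}(u)|\leq (r-1)!\,u^{-r}\qquad(u>0,\ r\geq1).
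\end{equation}

\subsection{An auxiliary lemma}

\begin{lem}\label{fisher}
If $\kappa>0$, then $\chi_n(0)\leq1/\kappa$.
\end{lem}

\begin{proof}
Fix a $d$-regular multigraph and let $B=0$. For a set $K$ of edges, let $\partial K$ be the set of vertices of odd degree in $K$. Expand the product over the edges of $e^{\beta\sigma_v\sigma_w}=(1+\tau\sigma_v\sigma_w)\cosh\beta$ and sum over $\sigma$. For $i\neq j$ this gives
\[
\frac1{Z_n}\sum_\sigma\sigma_i\sigma_je^{-H(\sigma)}
=\frac{\sum_{\partial K=\{i,j\}}\tau^{|K|}}{\sum_{\partial K=\emptyset}\tau^{|K|}}
\leq\sum_{\gamma:\,i\to j}\tau^{|\gamma|},
\]
where $\gamma$ runs over the self-avoiding paths from $i$ to $j$. Indeed, any $K$ with $\partial K=\{i,j\}$ connects $i$ to $j$, so it is the disjoint union of such a path and a set $K'$ with $\partial K'=\emptyset$. At most $d(d-1)^{\ell-1}$ self-avoiding paths of length $\ell$ start at a given vertex. Summing over $i$ and $j$ therefore yields
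\[
\sum_\sigma S_n^2e^{-H(\sigma)}\leq nZ_n\Big(1+\sum_{\ell\geq1}d(d-1)^{\ell-1}\tau^\ell\Big)=\frac{nZ_n}\kappa.
\]
Average over the graph and divide by $n\E Z_n$.
\end{proof}

\section{The annealed pressure}

Let $I(t)=-t\log t-(1-t)\log(1-t)$, and define the even continuous function
\[
h(x)=I\Big(\frac{1+x}2\Big)+dF\Big(\frac{1+x}2\Big),\qquad -1\leq x\leq1.
\]

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $0\leq j\leq n$ and $x=2j/n-1$. We combine \eqref{weight}, Lemma \ref{key} and the standard bounds $e^{nI(j/n)}/(n+1)\leq\binom nj\leq e^{nI(j/n)}$. Uniformly in $j$,
\begin{equation}\label{level}
\begin{split}
\sum_{\sigma:\,S_n=nx}\E\,e^{-H(\sigma)}&=\binom nje^{\beta dn/2+Bnx}g(dj,dn)\\
&=\exp\Big(n\Big[\frac{\beta d}2+h(x)+Bx\Big]+\kO(\log n)\Big).
\end{split}
\end{equation}
There are $n+1$ values of $x$, and $h$ is continuous. Hence
\begin{equation}\label{var}
\psi_n(B)\longrightarrow\psi(B)=\frac{\beta d}2+\max_{|x|\leq1}\,[h(x)+Bx].
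\end{equation}
Substituting $x=2t-1$ gives the stated formula.
\end{proof}

We record two facts for the next section. First, \eqref{var} shows that any maximizer $x_*$ of $h$ satisfies
\begin{equation}\label{sub}
\psi(B)-\psi(0)\geq Bx_*\qquad(B\in\R).
\end{equation}
Second, $f(1/2)=1$ and $f'(1/2)=2(1-c)$, so $F(\frac{1+x}2)=F(\frac12)+(1-c)x^2/4+o(x^2)$ as $x\to0$. Since $I(\frac{1+x}2)=\log2-x^2/2+o(x^2)$, we have
\begin{equation}\label{taylor}
h(x)=h(0)-\kappa x^2/2+o(x^2).
\end{equation}

\section{The annealed magnetization and the law of large numbers}

By \eqref{phi} and \eqref{var}, the functions $\Phi_n$ converge pointwise on $[0,\infty)$ to a concave function $\Phi$, and $\psi(B)-\psi(0)=\Phi(\sinh^2B)$.

\begin{lem}\label{smooth}\mbox{}
\begin{itemize}
\item[(a)] On $(0,\infty)$, the function $\Phi$ is smooth and $\Phi_n\to\Phi$ locally uniformly with all derivatives. The same holds for $\psi$ and $\psi_n$ on $\R\setminus\{0\}$.
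\item[(b)] If $\kappa>0$, then $\Phi'(0^+)=1/(2\kappa)$, $\psi'(0)=0$, and $\psi'(B)=B/\kappa+o(B)$ as $B\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{der}, the derivatives of each order of $\Phi_n$ are bounded on compact subsets of $(0,\infty)$, uniformly in $n$. The claim for $\Phi_n$ follows from pointwise convergence and the Arzel\`a--Ascoli theorem. The claim for $\psi_n$ then follows from \eqref{phi}.

(b) Concavity and Lemma \ref{fisher} give $\Phi_n(u)\leq u\Phi_n'(0)\leq u/(2\kappa)$, so
\[
\psi(B)-\psi(0)\leq\frac{\sinh^2B}{2\kappa}.
\]
Comparing with \eqref{sub} for small $B$ of both signs, we see that $h$ attains its maximum at $0$. Now take $x=B/\kappa$ in \eqref{var}, with $B$ small. By \eqref{taylor},
\[
\psi(B)-\psi(0)\geq h(B/\kappa)-h(0)+\frac{B^2}\kappa=\frac{B^2}{2\kappa}+o(B^2).
\]
The two bounds show that $\psi'(0)=0$ and that $\Phi(u)/u\to1/(2\kappa)$ as $u\searrow0$. By concavity $\Phi'(u)$ lies between $(\Phi(2u)-\Phi(u))/u$ and $\Phi(u)/u$, so it has the same limit. Finally, $\psi'(B)=\sinh(2B)\,\Phi'(\sinh^2B)$ for $B\neq0$.
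\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $B\neq0$, Lemma \ref{smooth}\,(a) gives $M_n(B)\to\psi'(B)$. If $\kappa>0$, part (b) gives $M_n(0)=0=\psi'(0)$ and $\kM(0^+)=0$. If $\kappa<0$, then $0$ does not maximize $h$, by \eqref{taylor}. As $h$ is even, it has a maximizer $x_*>0$. Convexity of $\psi$ and \eqref{sub} give $\psi'(B)\geq x_*$ for all $B>0$, so $\kM(0^+)>0$. Since $\kappa$ has the sign of $1-(d-1)\tanh\beta$, we conclude that $\beta_c=\atanh(1/(d-1))$. Thus $\beta<\beta_c$ exactly when $\kappa>0$, and every point of $\kU$ has been covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
For real $s$ we have
\begin{equation}\label{mgf}
\log\E_{\mu_n}e^{sS_n}=n\,[\psi_n(B+s)-\psi_n(B)].
\end{equation}
Since $\psi'(B)=\kM$, there is $s>0$ with $\psi(B\pm s)-\psi(B)\mp s\kM<s\varepsilon/2$ for both signs. For large $n$ these inequalities also hold with $\psi_n$ in place of $\psi$. Markov's inequality then gives $\mu_n(|S_n/n-\kM|>\varepsilon)\leq2e^{-ns\varepsilon/2}$, so we may take $L=s\varepsilon/4$.
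\end{proof}

\section{The annealed susceptibility and the central limit theorem}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The case $B\neq0$ is contained in Lemma \ref{smooth}\,(a). Let $B=0$ and $\kappa>0$. By Lemma \ref{smooth}\,(b), $\psi''(0)$ exists and equals $1/\kappa$. If $0\leq u_n\to0$ and $v>0$, then concavity and Lemma \ref{fisher} give, for large $n$,
\[
\Phi_n'(v)\leq\Phi_n'(u_n)\leq\Phi_n'(0)\leq\frac1{2\kappa}.
\]
Letting $n\to\infty$ and then $v\searrow0$, we deduce from Lemma \ref{smooth} that
\begin{equation}\label{squeeze}
\Phi_n'(u_n)\longrightarrow\frac1{2\kappa}.
\end{equation}
The choice $u_n=0$ gives $\chi_n(0)\to1/\kappa=\psi''(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Pointwise convergence on $\R$ of moment generating functions to that of a normal law implies weak convergence to that law \cite{Cu}. By \eqref{mgf}, it is therefore enough to show that for every real $s$,
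\[
\Lambda_n(s):=n\Big[\psi_n\Big(B+\frac s{\sqrt n}\Big)-\psi_n(B)-\frac s{\sqrt n}\,\psi_n'(B)\Big]\longrightarrow\frac{\chi(B)s^2}2.
\]
If $B\neq0$, Taylor's formula gives $\Lambda_n(s)=\psi_n''(B_n)s^2/2$ with $B_n\to B$, and Lemma \ref{smooth}\,(a) applies. If $B=0$, then \eqref{phi} and the mean value theorem give $\Lambda_n(s)=n\sinh^2(s/\sqrt n)\,\Phi_n'(u_n)$ with $0\leq u_n\to0$, and \eqref{squeeze} applies.
\end{proof}

\begin{rem}
Uniqueness and nondegeneracy of the maximizer now come as consequences. Let $B\neq0$, and let $x$ be a maximizer in \eqref{var}. Then $x$ is a subgradient of $\psi$ at $B$, so $x=\kM(B)$. It lies in $(-1,1)$, because $h'(x)\to\mp\infty$ as $x\to\pm1$. Hence $h'(\kM(B))=-B$, and in particular $\kM(B)\neq0$. Differentiating gives $h''(\kM(B))\chi(B)=-1$. Together with $\chi(0)=1/\kappa$, this shows that $\chi>0$ throughout $\kU$.
\end{rem}

\section{Proof of Proposition \ref{low}}

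Here $B=0$ and $\kappa<0$, so $c<1$. For $0\leq x<1$, put $R(x)=\sqrt{1-(1-c^2)x^2}$. Differentiation gives
\[
h'(x)=-\atanh x-\frac d2\log\frac{cx+R(x)}{1+x},\qquad
(1-x^2)h''(x)=\frac d2-1-\frac{dc}{2R(x)}.
\]
The last expression decreases strictly from $-\kappa>0$ to $-1$. Thus $h'$ first increases from $h'(0)=0$ and then decreases to $-\infty$. It has exactly one zero $\nu$ in $(0,1)$, this point is the unique maximizer of $h$ on $[0,1]$, and $h''(\nu)<0$. Consequently there is $\delta>0$ such that
\[
h(x)\leq h(\nu)-\delta(|x|-\nu)^2\qquad(|x|\leq1).
\]
Apply \eqref{level}, and bound $\E Z_n$ from below by a term with $|x-\nu|\leq1/n$. This yields
\[
\mu_n\big(\big||S_n|/n-\nu\big|>n^{-1/6}\big)\leq\exp\big(-\delta n^{2/3}+\kO(\log n)\big)\longrightarrow0.
\]
The two events in the proposition are disjoint for large $n$, and have equal probability by symmetry. Each probability therefore tends to $1/2$.\qed

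\section{Appendix}

When $dn$ is odd, the convention in \cite{C} is to give one vertex degree $d+1$, so that $m=dn+1$. Sections 2.1--2.3 apply as written, and only two other points need attention.

First, a configuration with $j$ positive spins now has $k(\sigma)\in\{dj,dj+1\}$. Since $F$ is Lipschitz, $mF(k(\sigma)/m)=dnF(j/n)+\kO(1)$, so the final estimate in \eqref{level} is unchanged.

Second, in Lemma \ref{fisher}, fix an edge $e$ at the exceptional vertex. Without $e$ all degrees are at most $d$. So the self-avoiding paths from a given vertex that avoid $e$, including the empty path, have total weight $\sum_\gamma\tau^{|\gamma|}\leq1/\kappa$. An oriented path through $e$ is determined by an orientation of $e$ and two such paths starting at its endpoints. Hence $\chi_n(0)\leq1/\kappa+2/(n\kappa^2)$. This suffices, because Sections 4 and 5 need only $\limsup_n\chi_n(0)\leq1/\kappa$.

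\end{document}
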